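\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\fin}{\qquad$\bigtriangleup$}

\title{On the Power Efficiency of Unrestricted Cooperation in Dense Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\it\noindent The energy needed to move information across a dense wireless network is studied. Dana and Hassibi showed that two-hop beamforming by $n$ relays delivers on the order of $\sqrt n$ bits per unit energy, for one source-destination pair and for up to $\sqrt n$ pairs. This left open whether more elaborate cooperation can do better. Here, matching upper bounds are proved for all codes, with no restriction on relay processing, number of hops, or feedback. For fixed random phases known to every node, the order $\sqrt n$ is optimal whenever the traffic has a single source or a single sink. For fast phase fading with local channel knowledge it is optimal for up to $\sqrt n$ pairs, and the sum capacity at low total power is found to within a constant per pair. The answer changes under line-of-sight propagation: in a square $\ell$ wavelengths wide, the efficiency is $n/\sqrt{\min\{\ell,n\}}$ up to logarithmic factors.
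\end{abstract}

\begin{IEEEkeywords}
Cooperative beamforming, energy per bit, relay networks, scaling laws, sensor networks.
\end{IEEEkeywords}

\section{Introduction}

\subsection{The Energy Cost of Communication in Dense Networks}

The power efficiency of a communication system is the largest amount of information that it can deliver reliably per unit of transmitted energy. Its inverse is the minimum energy per bit. For a single Gaussian link this quantity is classical~\cite{Verdu90}. In a network, the energy of every transmitter has to be counted, including that of nodes which only help others.

The question matters most when helpers are plentiful and batteries are small. A field of sensors reporting to a distant collector is one example, and a controller sending separate instructions to the sensors is another. If $n$ nodes all know a message and transmit it in phase, they gain a factor $n$ in energy over a single node. But the message starts at one node, and spreading it also takes energy. We want to know how much of the factor $n$ survives once this cost is paid.

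\subsection{Known Results and Their Limitations}

\subsubsection{Achievable Efficiency}

Dana and Hassibi~\cite{DH06} analyzed a listen-and-transmit protocol, in which each relay rotates and rescales what it hears so that the copies add in phase at the destination. They proved that the efficiency grows at least as $\sqrt n$ in two settings: a \emph{sensory} network, with one active pair, and an \emph{ad hoc} network, with $r\le\sqrt n$ simultaneous pairs. The bandwidth required by the protocol is studied in~\cite{DH04}. Related uses of amplify-and-forward appear in~\cite{Schein01,GV05,OP07}.

These are lower bounds, and the protocol leaves a large resource unused. Every transmission by a relay is overheard by all the other relays, and none of them acts on it. In the study of throughput, communication among helpers is known to change the scaling law~\cite{OLT07}. It is natural to ask whether it does so for energy as well.

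\subsubsection{Upper Bounds}

The cut that isolates the sources, and the cut that isolates the destinations, bound the efficiency by a multiple of $n$; see~\cite{OP07}. Niesen and Diggavi~\cite{ND13} obtained a much sharper bound for the diamond network, by using cuts that put some of the relays on the side of the destination. For the symmetric diamond their result identifies the order $\sqrt n$; see also~\cite{KNG14}. However, a diamond network has one pair, no feedback, and no links between relays. To our knowledge, the gap between $\sqrt n$ and $n$ has remained open when the relays can hear one another, and also when the number of pairs grows with $n$.

\subsection{Coherent Averaging and Its Price}

\subsubsection{Why Averaging Is Costly}

A receiver benefits from many transmitters because the channel averages their signals: the common part adds in amplitude, while the independent parts add only in power. But an average over many nodes can also be estimated from a small random sample of them. Whatever the whole network can say coherently, such a sample must therefore know already. The sample has had to learn it over the air, and what it learns is limited by the energy that it receives.

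\subsubsection{Model and Technique}

Suppose that the network spends energy $\cE$ and that all gains have unit modulus and random phases. A sample containing a fraction $p$ of the nodes receives about $pn\cE$ units of energy. It predicts the signal at the sink with squared error about $\cE/p$. So at most about $pn\cE+\cE/p$ nats reach the sink, and the choice $p=n^{-1/2}$ gives $\sqrt n\,\cE$. This is the trade-off between coherence and predictability found in~\cite{ND13}. We put it in a form that needs neither symmetry nor layers, using the sampling estimator of Horvitz and Thompson~\cite{HT52}.

Two further ideas are needed when there are many sinks. With $r$ sinks the prediction error is paid $r$ times, and the argument gives only $\sqrt{nr}$. Under fading we avoid this loss by predicting only the part of each input that is aimed at a given sink. These parts are orthogonal, so they share one energy budget. With a single source and $n$ sinks, cuts do not help, because they let the sinks pool their observations. There we use a change of measure which turns a small part of each node's private noise into noise common to all nodes.

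\subsection{Main Contributions and Organization of the Paper}

All upper bounds below hold for arbitrary codes and full-duplex nodes.
\begin{itemize}
\item For any fixed gain matrix $H$, traffic into or out of a terminal whose gains are at most $\gamma$ has efficiency at most $2\gamma^2+2\gamma\|H\|$ (Theorem~\ref{thm:norm}). For random phases this shows that the sensory law of~\cite{DH06} is optimal, even if all $n$ nodes have data to send or all have data to receive (Theorem~\ref{thm:static}).
\item Under fast phase fading with local channel knowledge, the ad hoc law of~\cite{DH06} is optimal in its whole range $r\le\sqrt n$. For total power $P\le1$ the sum capacity has order $r\log(1+\sqrt nP/r)$, and we determine it to within $8$ nats per pair (Theorem~\ref{thm:fading}).
\item Under line-of-sight propagation the efficiency is $n/\sqrt{\min\{\ell,n\}}$ up to logarithmic factors, where $\ell$ is the width of the network in wavelengths (Theorem~\ref{thm:los}). For small $\ell$ this is far above $\sqrt n$.
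\end{itemize}

Section~\ref{sec:model} gives the model and reviews two-hop relaying. Section~\ref{sec:general} proves the bound for arbitrary gains. Section~\ref{sec:random} treats random phases, and Section~\ref{sec:los} treats line-of-sight propagation. Section~\ref{sec:conclusion} discusses the results and states the cases that remain open. Lemmas~\ref{lem:sample}--\ref{lem:losnorm} are proved in the appendix.

\section{System Model}
\label{sec:model}

\subsection{Channel and Codes}

Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm. In slot $t$, node $j$ receives
\[
Y_{j,t}=\sum_{i\ne j}h_{ji,t}X_{i,t}+Z_{j,t},
\]
where the $Z_{j,t}$ are independent $\CN(0,1)$ variables.

A \emph{traffic pattern} is a nonempty set of source-destination pairs, each with an independent uniform message. A code runs for $T$ slots. The input $X_{i,t}$ may be any function of the messages originating at $i$, the outputs of $i$ before slot $t$, the gains known to $i$, and a random seed shared by all nodes. The messages, gains, noises and seed are mutually independent. Each destination decodes from its own data at the end of slot $T$.

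We write $L$ for the logarithm of the number of message tuples, $P_e$ for the probability that some message is decoded incorrectly, and
\[
\cE=\sum_{t=1}^T\sum_i\E|X_{i,t}|^2
\]
for the total energy. The sum capacity $C(P)$ is the supremum of the rates $R$ for which there are codes with $T\to\infty$, $L\ge RT$, $\cE\le PT$ and $P_e\to0$. Thus $P$ is the power of the \emph{whole} network. The power efficiency is
\[
\eta=\sup_{P>0}C(P)/P .
\]

\subsection{Traffic Patterns}

The network consists of a \emph{field} $\cN=\{1,\dots,n\}$ and a disjoint set $\cD$ of $r$ \emph{terminals}. Traffic is \emph{uplink} if every message goes from a field node to a terminal. It is \emph{downlink} if every message goes from a terminal to a field node. When $r=1$ we call the terminal node $0$.

A sensory network is the case of one terminal and one message. An ad hoc network with $r$ disjoint pairs is a case of uplink traffic, with the destinations as terminals.

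\subsection{Models for the Gains}

\subsubsection{Fixed Random Phases}

Let $\xi_{ij}=(h_{ij},h_{ji})$ denote the gains of the link $\{i,j\}$. The $\xi_{ij}$ are independent for different links, and each gain is uniform on the unit circle. The two gains of one link may be dependent, so reciprocal channels are included. The gains are drawn once, and all of them are known to every node. The efficiency is a function of the realization.

\subsubsection{Phase Fading with Local Knowledge}

The gains have the same distribution, but are drawn independently in every slot. At the start of slot $t$, before it transmits, node $i$ learns $\xi_{ij,t}$ for every $j$. Anything else that it knows about the gains must be learned over the channel.

\subsubsection{Line of Sight}

The field nodes are placed independently and uniformly in $[0,1]^2$, and one terminal is placed at $(2,0)$. Two nodes at distance $d$ have the fixed gain
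\begin{equation}\label{eq:los}
h=\frac{e^{2\pi\im\ell d}}{\max\{d,d_0\}}
\end{equation}
in both directions, and all gains are known to every node. Here $\ell\ge1$ is the side of the square in wavelengths, and $d_0\in[n^{-1/2},1]$. Both may depend on $n$. A constant $d_0$ gives bounded gains, while $d_0=n^{-1/2}$ gives free-space loss down to the typical spacing of the nodes.

\subsection{An Example: Listen-and-Transmit Relaying}

Suppose that a linear protocol uses finitely many slots and expected energy $\cE_*$ to carry a symbol $x\sim\CN(0,1)$ to its destination, in independent Gaussian noise, at signal-to-noise ratio $\zeta$. Coding over repetitions of the protocol gives
\begin{equation}\label{eq:gadget}
\eta\ge\log(1+\zeta)/\cE_* .
\end{equation}
The lower bound of~\cite{DH06} takes the following form.

\begin{lemma}\label{lem:twohop}
Let the gains be fixed. Suppose that $m$ relays have gains of modulus at least $c$ from the source and to the destination of some pair. Then $\eta\ge c'\sqrt m$, where $c'>0$ depends only on $c$.\fin
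\end{lemma}

To see this, let $s_i$ and $g_i$ be the two gains of relay $i$. The source sends $m^{-1/4}x$, and in the next slot relay $i$ sends $m^{-3/4}Y_i/(s_ig_i)$. The destination receives $x$ plus noise of variance at most $1+c^{-2}$. The energy is at most $m^{-1/2}(1+c^{-2}+c^{-4})$, so \eqref{eq:gadget} proves the lemma.

\section{Upper Bounds for Arbitrary Gains}
\label{sec:general}

\subsection{The Operator Norm Bound}

In this section there is one terminal, and the gains are fixed but otherwise arbitrary. Let $H=(h_{ji})$ be the matrix of all gains, with zero diagonal, and let $\gamma>0$ be the largest modulus of a gain into or out of the terminal.

\begin{theorem}\label{thm:norm}
The power efficiency satisfies
\begin{itemize}
\item $\eta\le\gamma^2+2\gamma\|H\|$ for every uplink traffic pattern,
\item $\eta\le2\gamma^2+2\gamma\|H\|$ for every downlink traffic pattern.\fin
\end{itemize}
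\end{theorem}

Each part rests on one lemma. We state the lemmas first and prove the theorem in Section~\ref{sec:normproof}.

\subsection{Sampling the Field and Sharing the Noise}

The first lemma holds for any number of terminals and for fixed or fading gains. Let
\[
U_{j,t}=\sum_{i\in\cN\setminus\{j\}}h_{ji,t}X_{i,t}
\]
be the signal that node $j$ receives from the field. A \emph{forecast} $F_{ki,t}$ is any square-integrable function of the seed, the gains, the messages originating at $i$, and the outputs of $i$ before slot $t$. One may think of it as node $i$'s account of its own contribution to $U_{k,t}$.

\begin{lemma}\label{lem:sample}
For every uplink code, every choice of forecasts, and every $q>0$,
\[
(1-P_e)L\le(1+q)\log2+q\sum_t\sum_{j\in\cN}\E|U_{j,t}|^2
+(1+q)\sum_t\sum_{k\in\cD}\log(1+e_{k,t}),
\]
where
\[
e_{k,t}=\E\Big|U_{k,t}-\sum_{i\in\cN}F_{ki,t}\Big|^2
+\frac1q\sum_{i\in\cN}\E|F_{ki,t}|^2 .\qquad\bigtriangleup
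\]
\end{lemma}

The second lemma controls the effect of averaging over only part of a Gaussian noise. It is a direct consequence of Talagrand's transportation inequality~\cite{Tal96}. Smoothing inequalities of this kind were applied to relay channels by Liu and \"Ozg\"ur~\cite{LO20}.

\begin{lemma}\label{lem:smooth}
Let $N,N'$ be independent with law $\mu=\CN(0,\nu I)$, and let $0<\rho<1$. Let $g\ge0$ be bounded and measurable with $\E g(N)>0$, and let $\mu_g$ be the probability measure with density $g/\E g(N)$ with respect to $\mu$. Then
\[
\E_{N'}\log\E_N\,g\big(\rho N'+\sqrt{1-\rho^2}\,N\big)
\ \ge\ \log\E g(N)-\frac{\rho^2}{1-\rho^2}\,D(\mu_g\|\mu).\qquad\bigtriangleup
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:norm}}
\label{sec:normproof}

Write $\sigma=\|H\|$.

\subsubsection{Uplink Traffic}

Take $F_{0i,t}=h_{0i}X_{i,t}$ in Lemma~\ref{lem:sample}. The first term of $e_{0,t}$ vanishes, so $\sum_te_{0,t}\le\gamma^2\cE/q$. Also $\sum_{t,j}\E|U_{j,t}|^2\le\sigma^2\cE$. Since $\log(1+e)\le e$,
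\[
(1-P_e)L\le(1+q)\log2+\big(q\sigma^2+\gamma^2+\gamma^2/q\big)\cE .
\]
Put $q=\gamma/\sigma$, divide by $T$, and let $T\to\infty$.

\subsubsection{Downlink Traffic}

The proof has four steps.

\emph{Step 1: a stronger network.} Put $\nu=1/(2\gamma^2)$ and $\tilde\nu=1/(2\sigma^2)$. Consider a network in which each field node $i$ privately observes
\[
A_{i,t}=X_{0,t}+N_{i,t},\qquad N_{i,t}\sim\CN(0,\nu),
\]
and all nodes, including the terminal, observe
\[
B_{i,t}=X_{i,t}+\tilde N_{i,t},\qquad \tilde N_{i,t}\sim\CN(0,\tilde\nu),\qquad i\in\cN .
\]
All these noises are independent. Node $j$ can form $h_{j0}A_{j,t}+\sum_{i\in\cN}h_{ji}B_{i,t}$, where the first term is absent for $j=0$. This is its original noiseless signal plus Gaussian noise. Over all $j$, that noise has covariance
\[
\Sigma\preceq\nu\gamma^2I+\tilde\nu\sigma^2I=I .
\]
The nodes add a fresh $\CN(0,I-\Sigma)$ vector, taken from an enlarged seed, and so reproduce the original channel. The code therefore runs on the new network with the same $P_e$ and $\cE$. In Steps 2 and 3 we fix the value of the seed.

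\emph{Step 2: the likelihood is a product.} Let $W$ be the tuple of messages, $\hat W_i$ the decoded output of node $i$, and $\hat W=(\hat W_i)_i$. Define the transcript $\Pi=(B,\hat W)$. Including $\hat W$ is what keeps the bound independent of the number of sinks.

Fix a value $\pi=(b,\hat w)$. Let $f_{i,t}(a,b)$ be the input of node $i$ in slot $t$ when $A_i=a$ and $B=b$. It depends only on coordinates before $t$. Let $d_i(a,b)$ be its decoded output, and let $\varphi$ be the $\CN(0,\tilde\nu)$ density. Put
\[
g_{i,\pi}(a)=\mathbf 1\{d_i(a,b)=\hat w_i\}\prod_{t=1}^T\varphi\big(b_{i,t}-f_{i,t}(a,b)\big).
\]
For any fixed $a_1,\dots,a_n\in\mathbb C^T$, the product $\prod_ig_{i,\pi}(a_i)$ is a probability density in $\pi$. This follows by summing over $\hat w$ and then integrating the slots of $b$ from last to first.

Given $W=w$ and $\Pi=\pi$, the input of the terminal is a known vector $x=x(w,\pi)\in\mathbb C^T$. By the chain rule, the density of $\Pi$ given $W=w$ and $N=(N_1,\dots,N_n)$ is $\prod_ig_{i,\pi}(x+N_i)$. Hence
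\[
p(\pi|w)=\prod_{i\in\cN}\E\,g_{i,\pi}(x+N_i),
\]
and the vectors $N_i$ remain independent given $(W,\Pi)$. This is the usual product property of blackboard protocols; see, e.g.,~\cite{BGMNW16}. Let $D_i(w,\pi)$ be the divergence of the conditional law of $N_i$ from its prior. Conditional independence gives
\begin{equation}\label{eq:sumD}
\E\sum_iD_i(W,\Pi)=I(N;\Pi|W).
\end{equation}

\emph{Step 3: a reference density.} Fix $0<\rho<1$ and put $\lambda=\rho^2/(1-\rho^2)$. Define
\[
G_{i,\pi}(v)=\E\,g_{i,\pi}\big(v+\sqrt{1-\rho^2}\,N_i\big),\qquad
p_0(\pi)=\E\prod_iG_{i,\pi}(V),
\]
where $V\sim\CN(0,\rho^2\nu I)$. By Step 2, $p_0$ is a probability density, and it does not depend on $w$. The divergence of the law of $x+V$ from that of $V$ is $\|x\|^2/(\rho^2\nu)$. Changing measure and applying Jensen's inequality, we get
\[
\log p_0(\pi)\ge\sum_i\E\log G_{i,\pi}(x+V)-\frac{\|x\|^2}{\rho^2\nu}.
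\]
Note that the last term appears once, and not once per node. Now apply Lemma~\ref{lem:smooth} to each function $g_{i,\pi}(x+\cdot)$. Whenever $p(\pi|w)>0$, this gives
\[
\log\frac{p(\pi|w)}{p_0(\pi)}\le\frac{\|x\|^2}{\rho^2\nu}+\lambda\sum_iD_i(w,\pi).
\]
The expectation of the left side is at least $I(W;\Pi)$. Let $\cE_0$ be the energy of the terminal. Using \eqref{eq:sumD} and $\rho^{-2}=1+1/\lambda$, we obtain
\begin{equation}\label{eq:key}
I(W;\Pi)\le2\gamma^2(1+1/\lambda)\,\cE_0+\lambda\,I(N;\Pi|W).
\end{equation}

\emph{Step 4: the remaining terms.} Average \eqref{eq:key} over the seed, so that all informations are conditional on it. The chain rule and the Gaussian maximum entropy bound give
\[
I(N;B|W)\le\sum_t\sum_{i\in\cN}\log\big(1+\E|X_{i,t}|^2/\tilde\nu\big)\le2\sigma^2(\cE-\cE_0).
\]
By Fano's inequality, each of $W$ and $\hat W$ has entropy at most $\log2+P_eL$ given the other. So $I(W;\Pi)\ge(1-P_e)L-\log2$ and $I(N;\Pi|W)\le I(N;B|W)+\log2+P_eL$. With $\lambda=\gamma/\sigma$, inequality \eqref{eq:key} becomes
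\[
\big(1-(1+\lambda)P_e\big)L\le(1+\lambda)\log2+(2\gamma^2+2\gamma\sigma)\,\cE .
\]
Dividing by $T$ and letting $T\to\infty$ finishes the proof.\fin

\section{Asymptotic Power Efficiency with Random Phases}
\label{sec:random}

\subsection{Sensory Networks}

\begin{theorem}\label{thm:static}
There are absolute constants $c_1,c_2>0$ with the following property. For fixed random phases and one terminal, with probability tending to one as $n\to\infty$, every uplink and every downlink traffic pattern has
\[
c_1\sqrt n\le\eta\le c_2\sqrt n.\qquad\bigtriangleup
\]
\end{theorem}

The lower bound is Lemma~\ref{lem:twohop} with $m=n-1$. For the upper bound we use a standard estimate~\cite[Thm.~4.4.5]{Ver18}: a real $m\times m$ matrix with independent mean-zero entries in $[-1,1]$ has norm at most $K\sqrt m$ with probability at least $1-2e^{-m}$, for an absolute constant $K$. Apply this to the real and imaginary parts of the upper and lower triangles of $H$. It gives $\|H\|\le4K\sqrt{n+1}$ with probability tending to one, and Theorem~\ref{thm:norm} applies with $\gamma=1$.

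\subsection{Ad Hoc Networks}

\begin{theorem}\label{thm:fading}
Consider phase fading with local knowledge, with $n\ge4$ and $1\le r\le\sqrt n$. Take any uplink traffic pattern that contains $r$ disjoint pairs. Then
\[
\tfrac1{33}\sqrt n\le\eta\le8\sqrt n .
\]
Moreover, for $0<P\le1$ and $\theta=\sqrt nP/r$,
\begin{itemize}
\item $r\log(1+\theta^2/32)\le C(P)\le r\log(1+\theta^2/32)+8r$,
\item $\frac1{33}\,r\log(1+\theta)\le C(P)\le12\,r\log(1+\theta)$.\fin
\end{itemize}
\end{theorem}

\subsubsection{The Aimed Part of a Transmission}

Let $\cG_t$ be generated by the messages, the seed, and all gains and noises before slot $t$. For a field node $i$ and any node $j\ne i$, define
\begin{equation}\label{eq:forecast}
F_{ji,t}=\E[\,h_{ji,t}X_{i,t}\mid\cG_t\,].
\end{equation}
The gains of slot $t$ are independent of $\cG_t$. So $F_{ji,t}$ depends only on what node $i$ knew before that slot, and it is a valid forecast. Write $P_t=\sum_{i\in\cN}\E|X_{i,t}|^2$.

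\begin{lemma}\label{lem:aim}
For every code, the forecasts \eqref{eq:forecast} satisfy
\[
\sum_{i\in\cN}\sum_{j\ne i}\E|F_{ji,t}|^2\le P_t
\qquad\text{and}\qquad
\E\Big|U_{j,t}-\sum_{i\in\cN\setminus\{j\}}F_{ji,t}\Big|^2\le2P_t\quad\text{for every }j.\qquad\bigtriangleup
\]
\end{lemma}

The first inequality says that energy aimed at one receiver is not also aimed at another. The second says that whatever is not aimed at $j$ reaches it with no beamforming gain, up to a factor of two.

\subsubsection{Proof of the Upper Bounds in Theorem~\ref{thm:fading}}

The sum $\sum_iF_{ji,t}$ is the conditional mean of $U_{j,t}$ given $\cG_t$. By Lemma~\ref{lem:aim} and the Cauchy--Schwarz inequality,
\[
\sum_{j\in\cN}\E|U_{j,t}|^2\le\sum_{j\in\cN}\Big(n\sum_i\E|F_{ji,t}|^2+2P_t\Big)\le3nP_t,
\qquad
\sum_{k\in\cD}e_{k,t}\le2rP_t+\frac{P_t}q .
\]
Insert these in Lemma~\ref{lem:sample} and use the concavity of the logarithm in $t$ and $k$. For all $P,q>0$ we obtain
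\begin{equation}\label{eq:upper}
C(P)\le3qnP+(1+q)\,r\log\Big(1+2P+\frac P{qr}\Big).
\end{equation}

First take $q=n^{-1/2}$. Then
\begin{equation}\label{eq:linear}
C(P)/P\le4\sqrt n+1+2r+2r/\sqrt n .
\end{equation}
For $r\le\sqrt n$ and $n\ge4$ the right side is at most $8\sqrt n$. This bounds $\eta$. It also reads $C(P)\le8r\theta$, which gives both upper bounds on $C(P)$ when $\theta\le1$, since then $\theta\le\log(1+\theta)/\log2$.

Now let $\theta\ge1$ and $P\le1$, and take $q=r/(nP)\le1/(2\theta)$. Since $3+\theta^2\le(1+\theta)^2$, we have $q\log(3+\theta^2)\le1$. Thus \eqref{eq:upper} gives
\[
C(P)\le r\big(4+\log(3+\theta^2)\big).
\]
This is at most $r\big(4+\log32+\log(1+\theta^2/32)\big)$, and it is also at most $r(2+4/\log2)\log(1+\theta)$. Both upper bounds follow.

\subsubsection{Proof of the Lower Bounds in Theorem~\ref{thm:fading}}

We use a pipelined form of the protocol of~\cite{DH06}. Let $s(k)$ be the source paired with terminal $k$. The other $m=n-r\ge n/2$ field nodes act as relays. Put
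\[
\beta^2=\frac P{2r},\qquad\alpha^2=\frac P{2mr(1+P)} .
\]
A frame has $\tau+1$ slots. In slots $t\le\tau$, source $s(k)$ sends $\beta x_{k,t}$, with independent $x_{k,t}\sim\CN(0,1)$. The relays are silent in the first slot, and afterwards relay $i$ sends
\[
X_{i,t+1}=\alpha\,Y_{i,t}\sum_{k\in\cD}\overline{h_{i\,s(k),t}}\ \overline{h_{ki,t+1}} .
\]

The total relay power is at most $P/2$ in every slot, by induction. Indeed, suppose this holds in slot $t$. The inputs in that slot are independent of the current gains within the field, so $\E|Y_{i,t}|^2\le1+P$. Averaging over the outgoing gains gives $\E|X_{i,t+1}|^2\le\alpha^2r(1+P)=P/(2m)$.

Fix $k$ and $t\le\tau$. Condition on all source symbols, on all gains and noises before slot $t$, and on the relay--relay and relay--terminal gains in slot $t$. The terms $h_{ki,t+1}X_{i,t+1}$ are then independent over the relays $i$, and each has mean $\alpha\beta x_{k,t}$. The sum of their deviations from this mean therefore has power at most $P/2$. The direct signals from the sources carry fresh independent phases and add power at most $P/2$. Hence
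\[
Y_{k,t+1}=m\alpha\beta\,x_{k,t}+Z'_{k,t},\qquad\E|Z'_{k,t}|^2\le1+P,
\]
with $Z'_{k,t}$ uncorrelated with $x_{k,t}$. For $P\le1$ the signal-to-noise ratio is at least
\[
\frac{m^2\alpha^2\beta^2}{1+P}=\frac{mP^2}{4r^2(1+P)^2}\ge\frac{\theta^2}{32}.
\]

As in~\cite{Med00}, bound the conditional entropy of $x_{k,t}$ by that of a Gaussian variable with the variance of the linear estimation error. Since the symbols are independent, the mutual information between the symbols of source $s(k)$ and the outputs of terminal $k$ in one frame is at least $\tau\log(1+\theta^2/32)$. Different frames form a memoryless channel. Random coding over frames, with the other sources treated as noise, and the limit $\tau\to\infty$ give
\[
C(P)\ge r\log(1+\theta^2/32).
\]

For $\theta\ge1$ this is at least $\frac1{32}r\log(1+\theta)$, by concavity. For $\theta<1$, run the protocol at power $r/\sqrt n\le1$ for a fraction $\theta$ of the time. The rate is at least $\theta r\log(33/32)\ge\theta r/33=\sqrt nP/33$. This gives the remaining lower bounds on $C(P)$ and $\eta$.\fin

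\section{Power Efficiency with Line-of-Sight Propagation}
\label{sec:los}

When phases are determined by distances, they are not independent. The norm of $H$ can then be much larger than $\sqrt n$, and Theorem~\ref{thm:norm} leaves room for better protocols. Nearly all of that room can be used.

\begin{theorem}\label{thm:los}
In the line-of-sight model let $\Lambda=n/\sqrt{\min\{\ell,n\}}$. There is an absolute constant $c_3>0$ such that, with probability tending to one as $n\to\infty$, uniformly in $\ell$ and $d_0$, every uplink and every downlink traffic pattern has
\[
\frac{c_3\Lambda}{\log n}\le\eta\le\Lambda\log^2n.\qquad\bigtriangleup
\]
\end{theorem}

\subsection{Amplification by Repeated Averaging}

Suppose that two groups of $m$ nodes can reach each other in phase. The source transmits so weakly that only the average over a whole group has a useful signal-to-noise ratio. The groups then pass the signal back and forth. Each pass averages the noises of the senders and doubles the common part, so the noise of later passes matters less and less. Back-and-forth beamforming between thin strips was introduced by Haddad and L\'ev\^eque~\cite{HL17} for broadcasting; see also~\cite{MOL13}. We need its total energy cost for a single pair.

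\begin{lemma}\label{lem:amplify}
Let $0<c\le1$ and $m\ge2$. Let $\cA,\cB$ be disjoint sets of $m$ relays, with gain matrix $G$ from $\cA$ to $\cB$ and $G^{\mathsf T}$ from $\cB$ to $\cA$. Suppose that the entries of $G$ have modulus at most $1/c$ and that $\|G\|\ge cm$. Suppose also that every node of $\cA$ has gains of modulus at least $c$ from the source and to the destination of some pair. Then $\eta\ge c'm/\log m$, where $c'>0$ depends only on $c$.\fin
\end{lemma}

\subsection{The Norm of the Gain Matrix}

A bound of the following type is proved in~\cite{HL17} for networks of constant density. We give a proof that covers all wavelengths.

\begin{lemma}\label{lem:losnorm}
In the line-of-sight model with $n\ge2$, $\E\|H\|\le K\big(n/\sqrt\ell+\sqrt n\log n\big)$ for an absolute constant $K$.\fin
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:los}}

The terminal is at distance at least $1$ from the field, so $\gamma\le1$. By Lemma~\ref{lem:losnorm}, $\E\|H\|=O(\Lambda\log n)$. Markov's inequality gives $2+2\|H\|\le\Lambda\log^2n$ with probability $1-O(1/\log n)$, and the upper bound follows from Theorem~\ref{thm:norm}.

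All distances are at most $\sqrt5$, so every gain has modulus at least $1/3$. For $\ell\ge n$ the lower bound is Lemma~\ref{lem:twohop}. For $\ell<n$, put $w=1/(3\sqrt\ell)$ and consider the rectangles
\[
[0,\tfrac13]\times[0,w]\qquad\text{and}\qquad[\tfrac23,1]\times[0,w].
\]
The number of nodes in each is binomial with mean $n/(9\sqrt\ell)\ge\sqrt n/9$. So with probability tending to one each contains more than $m=\lfloor n/(18\sqrt\ell)\rfloor$ nodes. Fix a pair of the traffic pattern, and choose sets $\cA$ and $\cB$ of $m$ nodes in the two rectangles, avoiding the field node of that pair.

Let $u_a$ be the first coordinate of node $a$. For $a\in\cA$ and $b\in\cB$ at distance $d$,
\[
0\le d-(u_b-u_a)\le\frac{w^2}{2(u_b-u_a)}\le\frac1{6\ell}.
\]
Therefore $e^{-2\pi\im\ell u_b}\,h_{ba}\,e^{2\pi\im\ell u_a}$ has argument in $[0,\pi/3]$ and modulus in $[2^{-1/2},3]$. Its real part is at least $1/3$. Summing over $a$ and $b$ shows that $\|G\|\ge m/3$. Lemma~\ref{lem:amplify} with $c=1/3$ now gives the lower bound.\fin

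\section{Conclusions}
\label{sec:conclusion}

\subsection{The Square-Root Law Revisited}

In the settings of Theorems~\ref{thm:static} and~\ref{thm:fading}, the listen-and-transmit protocol is optimal up to a constant factor. Feedback, conferencing among relays, decoding and additional hops cannot change the order $\sqrt n$. The uplink bounds remain true even if the terminals transmit for free, because their energy does not appear in Lemma~\ref{lem:sample}.

Theorem~\ref{thm:los} shows that the law depends on the gains between relays, which the two-hop protocol never uses. At a fixed wavelength and in a fixed area, the efficiency is $n^{1-o(1)}$. The square-root law takes over, up to logarithms, once the network is $n$ wavelengths wide.

\subsection{Power and Bandwidth Trade-Off}

Theorem~\ref{thm:fading} also says how much rate is compatible with full efficiency. Up to $P=r/\sqrt n$, the sum capacity has order $\sqrt nP$, and at that power each pair has a constant rate. From there to $P=1$ it grows only logarithmically. The lower bound is asymptotically exact in this second range: if $\sqrt nP/r\to\infty$ with $P\le1$, then
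\[
C(P)=(1+o(1))\,r\log(nP^2/r^2).
\]

\subsection{Future Work}

Three cases are not settled here. First, the bounds of Theorem~\ref{thm:los} differ by logarithmic factors. Second, under fading with many more than $\sqrt n$ pairs, inequality \eqref{eq:linear} gives only $\eta=O(r)$. Third, we have no matching converse for a growing number of pairs when the phases are fixed and known to all nodes.

The third case cannot be decided by the moduli and the norm of $H$ alone. Take $m$ sources, $m$ relays and $m$ destinations. Let the first hop be the Fourier matrix $\Phi$ with entries of modulus one, let the second hop be $\Phi^*$, and give the other links random phases. Then $\|H\|=O(\sqrt m)$ with high probability. If the sources send the vector $x/\sqrt m$ and the relays then forward their outputs divided by $\sqrt m$, each destination receives its own symbol in noise of variance $2$. This delivers $m\log(3/2)$ nats for $3$ units of energy. It would be interesting to know whether coding over many slots can imitate such structure when all phases are random.

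\appendix

{\bf Proof of Lemma~\ref{lem:sample}.}\hspace{0.5cm}
Put $p=q/(1+q)$. Fix $S\subseteq\cN$ and let $\Omega=S\cup\cD$. Let $\Theta$ consist of the seed, all gains in all slots, and the messages originating in $S$. Let $W'$ be the tuple of the other messages, and $L(S)$ its entropy. It is independent of $\Theta$, and it is decoded from $(Y_\Omega^T,\Theta)$ with error probability at most $P_e$. By Fano's inequality and the chain rule,
\[
(1-P_e)L(S)-\log2\le I(W';Y_\Omega^T|\Theta)
\le\sum_t\sum_{j\in\Omega}\Big[h\big(Y_{j,t}\mid Y_\Omega^{t-1},\Theta\big)-\log\pi e\Big].
\]
Here $h(\cdot|\cdot)$ is differential entropy. The second inequality holds because the noise in slot $t$ is independent of the messages, the gains, the past, and the current inputs.

The inputs of the terminals in slot $t$, and the forecasts of the nodes in $S$, are functions of $(Y_\Omega^{t-1},\Theta)$. We may therefore subtract them before applying the Gaussian maximum entropy bound. For $j\in S$, the bracket is at most $\log(1+\E|U_{j,t}|^2)\le\E|U_{j,t}|^2$. For $k\in\cD$ it is at most
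\[
\log\Big(1+\E\Big|U_{k,t}-\frac1p\sum_{i\in S}F_{ki,t}\Big|^2\Big).
\]

Now let $S$ contain each field node independently with probability $p$. This choice plays no part in the operation of the code. For any fixed complex numbers $u$ and $f_i$,
\[
\E_S\Big|u-\frac1p\sum_{i\in S}f_i\Big|^2=\Big|u-\sum_if_i\Big|^2+\frac{1-p}p\sum_i|f_i|^2 .
\]
Also $(1-p)/p=1/q$ and $\E_SL(S)=(1-p)L$. Averaging over $S$ and using Jensen's inequality gives
\[
(1-p)(1-P_e)L\le\log2+p\sum_t\sum_{j\in\cN}\E|U_{j,t}|^2+\sum_t\sum_{k\in\cD}\log(1+e_{k,t}).
\]
Multiply by $1+q=1/(1-p)$.\fin

\medskip
{\bf Proof of Lemma~\ref{lem:smooth}.}\hspace{0.5cm}
We may assume $\E g(N)=1$. Let $G(v)=\E g(\rho v+\sqrt{1-\rho^2}N)$. Let $\mu'$ be the law of $\rho M+\sqrt{1-\rho^2}N$, where $M\sim\mu_g$ is independent of $N$. The pair $(N',\rho N'+\sqrt{1-\rho^2}N)$ is exchangeable, so $\mu'$ has density $G$ with respect to $\mu$. Hence $-\E\log G(N')=D(\mu\|\mu')$.

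Take any coupling of $N'\sim\mu$ and $M\sim\mu_g$. The measures $\mu$ and $\mu'$ are mixtures, over this coupling, of Gaussian laws with covariance $(1-\rho^2)\nu I$ and means $\rho N'$ and $\rho M$. Joint convexity of divergence gives
\[
D(\mu\|\mu')\le\frac{\rho^2}{(1-\rho^2)\nu}\,\E\|N'-M\|^2 .
\]
Talagrand's inequality~\cite{Tal96}, written for $\CN(0,\nu I)$, states that the infimum of $\E\|N'-M\|^2$ over couplings is at most $\nu D(\mu_g\|\mu)$. This proves the lemma.\fin

\medskip
{\bf Proof of Lemma~\ref{lem:aim}.}\hspace{0.5cm}
Drop the index $t$ and condition on $\cG_t$ throughout. Then $X_i$ is a function of the independent variables $(\xi_{ij})_{j\ne i}$. For fixed $i$, the variables $\overline{h_{ji}}$ are orthonormal, and $F_{ji}$ is the coefficient of $X_i$ along $\overline{h_{ji}}$. Bessel's inequality gives $\sum_j|F_{ji}|^2\le\E|X_i|^2$. Summing over $i$ gives the first claim.

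For the second, fix $j$ and put $R_i=h_{ji}X_i-F_{ji}$ for $i\in\cN\setminus\{j\}$. This is a mean-zero function of the links at $i$, and $\E|R_i|^2\le\E|X_i|^2$. Let $R_{il}=\E[R_i|\xi_{il}]$. For $i\ne l$, the only link on which both $R_i$ and $R_l$ depend is $\{i,l\}$. They are independent given that link, so
\[
|\E R_i\overline{R_l}|=|\E R_{il}\overline{R_{li}}|\le\tfrac12\E|R_{il}|^2+\tfrac12\E|R_{li}|^2 .
\]
For fixed $i$, the $R_{il}$ are the projections of $R_i$ on mutually orthogonal subspaces, so $\sum_l\E|R_{il}|^2\le\E|R_i|^2$. It follows that
\[
\E\Big|\sum_iR_i\Big|^2\le2\sum_i\E|R_i|^2\le2\sum_i\E|X_i|^2 .
\]
Averaging over $\cG_t$ completes the proof.\fin

\medskip
{\bf Proof of Lemma~\ref{lem:amplify}.}\hspace{0.5cm}
Constants in $O(\cdot)$ depend only on $c$. Let $\sigma=\|G\|$ and $M=G^*G/\sigma^2$, and let $v$ be a unit vector with $Mv=v$. Each column of $G$ has norm at most $\sqrt m/c$, so
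\[
|v_a|=\frac{|(G^*Gv)_a|}{\sigma^2}\le\frac{\sqrt m}{c\,\sigma}\le\frac1{c^2\sqrt m}.
\]
Since $\sum_a|v_a|^2=1$, we get $\sum_a|v_a|\ge c^2\sqrt m$. Choose a vector $u$ with entries of modulus one such that $u^*v=\sum_a|v_a|$. As $M$ is positive semidefinite,
\begin{equation}\label{eq:overlap}
u^*M^ku\ge|u^*v|^2\ge c^4m\qquad\text{for all }k\ge0 .
\end{equation}

\emph{The protocol.} Let $J$ be the least even integer with $4^J\ge m$, so that $4^J<16m$. In slot $0$ the source sends $x/\sqrt m$. Node $a\in\cA$ divides its output by its gain from the source and multiplies it by $u_a$. The group $\cA$ now holds
\[
y_0=ux/\sqrt m+z_0,
\]
where $z_0$ is Gaussian with covariance at most $c^{-2}I$.

In each odd slot $j<J$, group $\cA$ sends $(2/\sigma)y_{j-1}$. In each even slot $2\le j\le J$, group $\cB$ sends $(2/\sigma)\overline{y_{j-1}}$, and group $\cA$ conjugates what it receives. Thus
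\[
y_j=\begin{cases}(2/\sigma)\,G\,y_{j-1}+z_j,&j\text{ odd},\\
(2/\sigma)\,G^*y_{j-1}+z_j,&j\text{ even},\end{cases}
\]
with independent $z_j\sim\CN(0,I)$. In slot $J+1$, node $a\in\cA$ sends $\overline{u_a}\,y_{J,a}/m$ divided by its gain to the destination. The destination receives $u^*y_J/m+Z$.

\emph{Energy.} Unrolling the recursion gives
\[
y_j=2^jQ_{j,0}\,ux/\sqrt m+\sum_{i=0}^j2^{j-i}Q_{j,i}z_i,
\]
where $Q_{j,i}$ is a product of $j-i$ factors, each equal to $G/\sigma$ or $G^*/\sigma$. So $\|Q_{j,i}\|\le1$. For $i<j$ its Frobenius norm satisfies $\|Q_{j,i}\|_F^2\le\|G\|_F^2/\sigma^2\le c^{-4}$. Hence, for $j\le J$,
\[
\E\|y_j\|^2\le4^j+c^{-2}m+c^{-6}\sum_{i<j}4^{j-i}=O(m).
\]
Since $\sigma\ge cm$, each of the $J+2$ slots uses energy $O(1/m)$. The total is $O((\log m)/m)$.

\emph{Signal and noise.} We have $Q_{J,0}=M^{J/2}$. By \eqref{eq:overlap}, the coefficient of $x$ at the destination is
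\[
2^Jm^{-3/2}\,u^*M^{J/2}u\ge c^4 .
\]
The noise variance is at most
\[
1+\frac{\|u\|^2}{c^2m^2}\sum_{i=0}^J4^{J-i}\le1+22c^{-2}.
\]
The signal-to-noise ratio is thus bounded below, and \eqref{eq:gadget} proves the lemma.\fin

\medskip
{\bf Proof of Lemma~\ref{lem:losnorm}.}\hspace{0.5cm}
The row and column of the terminal contribute at most $2\sqrt n$ to $\|H\|$. So it is enough to bound the submatrix $H_\cN$ of the field. For $y\in\mathbb R^2$, let $\kappa(y)$ be the gain \eqref{eq:los} at distance $|y|$ if $|y|\le\sqrt2$, and zero otherwise. If $y_1,\dots,y_n$ are the positions of the nodes, the off-diagonal entries of $H_\cN$ are $\kappa(y_i-y_j)$. We have
\[
|\kappa|^2\le n,\qquad\int|\kappa|^2\le b:=\pi(1+\log2n).
\]

\emph{The continuous operator.} Let $\phi(s)=\min\{1,s/d_0\}$. In polar coordinates the Fourier transform of $\kappa$ is
\[
\hat\kappa(\omega)=\int_0^{2\pi}\!\int_0^{\sqrt2}\phi(s)\,e^{2\pi\im s(\ell-|\omega|\cos\vartheta)}\,ds\,d\vartheta .
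\]
If $|\omega|\le\ell/2$, integration by parts bounds the inner integral by $2/(\pi\ell)$, because $\phi$ increases from $0$ to $1$. Then $|\hat\kappa(\omega)|\le4/\ell$. If $|\omega|>\ell/2$, integrate over $\vartheta$ first and use the Bessel function bound $|J_0(z)|\le z^{-1/2}$. This gives
\[
|\hat\kappa(\omega)|\le2\pi\int_0^{\sqrt2}(\pi\ell s)^{-1/2}ds\le9/\sqrt\ell .
\]
By Plancherel's theorem, the operator $\mathcal K$ on $L^2([0,1]^2)$ with kernel $\kappa(y-y')$ has norm at most $9/\sqrt\ell$.

\emph{A sampling inequality.} For at most $n$ independent bounded random vectors $k_j$ in a Hilbert space,
\begin{equation}\label{eq:rudelson}
\E\Big\|\sum_jk_jk_j^*\Big\|\le2\Big\|\sum_j\E k_jk_j^*\Big\|+8\log(2n)\,\E\max_j\|k_j\|^2 .
\end{equation}
This is a form of Rudelson's inequality~\cite{Rud99}, and we recall the argument. For Hermitian matrices $A_j$ of order at most $n$ and independent uniform signs $\epsilon_j$,
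\[
\E\Big\|\sum_j\epsilon_jA_j\Big\|\le\sqrt{2\log2n}\,\Big\|\sum_jA_j^2\Big\|^{1/2};
\]
see~\cite[Ch.~4]{Tropp15}. Symmetrize, apply this bound to $A_j=k_jk_j^*$ on the span of the $k_j$, and use the Cauchy--Schwarz inequality. The left side $\Delta$ of \eqref{eq:rudelson} then satisfies
\[
\Delta\le\Big\|\sum_j\E k_jk_j^*\Big\|+\Big(8\log(2n)\,\E\max_j\|k_j\|^2\Big)^{1/2}\Delta^{1/2},
\]
which implies \eqref{eq:rudelson}.

\emph{The random matrix.} Fix a partition of $\cN$ into sets $I$ and $I'$, and let $H_{II'}$ be the corresponding block. Given the positions in $I'$, its rows are independent. Their common second-moment matrix $\Gamma$ is the Gram matrix of the functions $k_j=\kappa(\cdot-y_j)\in L^2([0,1]^2)$, $j\in I'$. So $\|\Gamma\|=\|\sum_jk_jk_j^*\|$. Since $\E k_jk_j^*=\mathcal K\mathcal K^*$ and $\|k_j\|^2\le b$, inequality \eqref{eq:rudelson} gives
\[
\E\|\Gamma\|\le162\,n/\ell+8b\log2n .
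\]

Let $S_i$ be the squared norm of row $i$. Given $y_i$, the variable $S_i/n$ is a sum of independent terms in $[0,1]$ with total mean at most $b$. Hence $\E e^{S_i/n}\le e^{2b}$, and Jensen's inequality gives $\E\max_iS_i\le n(\log n+2b)$. Applying \eqref{eq:rudelson} to the rows and then averaging over the positions in $I'$, we get
\[
\E\|H_{II'}\|^2\le2n\,\E\|\Gamma\|+8n\log(2n)(\log n+2b)=O\big(n^2/\ell+n\log^2n\big).
\]
Finally, $H_\cN$ has zero diagonal, so it equals four times the average of the blocks $H_{II'}$, padded with zeros, over a uniformly random partition. The triangle inequality gives the lemma.\fin

\end{document}
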